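\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\def\Nil{\mathrm{Nil}}
\def\Fld{\mathrm{Fld}}
\def\DD{\mathbb{D}}
\def\EE{\mathbb{E}}
\def\onto{\twoheadrightarrow}

\theoremstyle{plain}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}

\begin{document}

\title[Commuting idempotents and nilpotency]{Commuting idempotents and nilpotency in exact Mal'tsev categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}We give a short proof of a theorem of Berger and Bourn: in a pointed exact Mal'tsev category with binary sums, the $n$-nilpotent reflection is universal among endofunctors of degree $\leq n$ exactly when all $n$-nilpotent objects are $n$-folded.

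The proof rests on one filling lemma for commuting idempotents. This lemma also supplies all the commutator theory that is needed.\end{abstract}

\keywords{Mal'tsev category, nilpotency, Higgins commutator, degree of a functor}

\maketitle

\tableofcontents

\section*{Introduction}

This note reproves the main theorem of Berger-Bourn \cite{BeB}, which compares \emph{nilpotency} with an algebraic version of Goodwillie's \emph{degree} of a functor \cite{G}. We keep their hypotheses and definitions, and show that their theorem follows from an elementary property of commuting idempotents.

Let $\EE$ be an exact category which is \emph{Mal'tsev} (every reflexive relation is an equivalence relation \cite{CKP,CLP}) and \emph{$\sigma$-pointed} (it has a null object $\star$ and binary sums). An object $X$ is \emph{$n$-nilpotent} if $X\to\star$ is a composite of $n$ central extensions. The partial sums of $n+1$ given objects form a cube, and a functor preserving $\star$ has \emph{degree $\leq n$} if it turns every such cube into a limit. An object $X$ is \emph{$n$-folded} if the folding map of $n+1$ copies of $X$ factors through the limit of the proper partial sums.

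The results of \cite{BeB} proved here are the following. The $n$-nilpotent objects and the $n$-folded objects form reflective Birkhoff subcategories, with reflections $I^n$ and $J^n$, and $J^n$ is the universal endofunctor of degree $\leq n$ (cf. Proposition \ref{nil} and Theorem \ref{universal}). Being $n$-folded implies being $n$-nilpotent (cf. Corollary \ref{inclusion}). Hence \emph{$I^n$ is the universal endofunctor of degree $\leq n$ exactly when the converse implication holds} (cf. Theorem \ref{main}). If $\EE$ is semi-abelian, $n$-foldedness is the vanishing of the Higgins commutator of length $n+1$ (cf. Proposition \ref{semiabelian}).

The original proof has two substantial parts.\footnote{We follow the numbering of the version of \cite{BeB} dated November 25, 2016.} The construction of $J^n$ uses three inductions on the dimension of the cube, regular pushouts and a cogluing lemma, and shows along the way that the limit of the punctured cube preserves reflexive coequalisers \cite[6.1, 6.6--6.9]{BeB}. The passage from $n$-folded to $n$-nilpotent uses a Beck-Chevalley condition for the fibration of points \cite[1.18, 1.19]{BeB}, followed by a computation of commutators in its fibres \cite[6.10--6.13]{BeB}. The theory of the Smith commutator is taken from the literature.

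We replace the cube by a single object $A$ with commuting idempotents $e_1,\dots,e_m$, and consider the intersection $T(A)$ of their kernel relations. One induction shows that $A/T(A)$ is the limit of the punctured cube, and that $T$ is preserved by equivariant quotients (cf. Proposition \ref{total}). The Smith commutator and the Higgins commutator relations $H_m(X)$ are both direct images of relations $T(A)$, so that both reflections come from the same construction. They are compared by the line
$$[H_k(X),H_l(X)]\subset[\delta(R),\delta(S)]=\delta([R,S])\subset\delta(R\cap S)=H_{k+l}(X),$$
where $\delta$ folds $k+l$ copies of $X$, and $R$, $S$ are the joint kernel relations of the first $k$ and of the last $l$ idempotents (cf. Proposition \ref{nested}). None of the tools listed in the previous paragraph is needed. We assume only the basic calculus of images in a regular category and, for Proposition \ref{semiabelian}, two textbook facts recalled there.

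Several ingredients have earlier sources. The filling argument adapts Moore's proof that simplicial groups are Kan complexes. See Carboni-Kelly-Pedicchio \cite{CKP} for the Mal'tsev case, and Everaert-Goedecke-Van der Linden \cite{EGV} for the closely related fact that split epimorphisms of higher extensions are higher extensions. In universal algebra a similar recursion produces commutator terms \cite[Chapter 14]{FM} and Opr\v{s}al's strong cube terms \cite[Lemma 4.1]{O}. The properties of the Smith commutator in Section \ref{smith} are classical \cite{Sm,Pe,BG,Bo}, and its description by a map from a pushout to a pullback is familiar from weighted commutators \cite{GJU,MV}. The two factorisations used in Propositions \ref{higgins}b and \ref{degree}a are those of \cite[6.5]{BeB}.

For the group-valued and semi-abelian theory, due to Hartl and his coauthors, see \cite{HVe,HV} and the recent account \cite[Section 1]{GHV}. That theory works with kernels, which do not determine kernel relations in our setting. Analogues of the displayed inclusion are known for Higgins commutators of subobjects \cite[Proposition 2.21]{HV}, and for Bulatov's commutators in Mal'tsev varieties \cite{AM,O}. Our contribution is the reduction of the whole theorem to the filling lemma and the displayed line.\vspace{1ex}

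There are three sections.\vspace{1ex}

Section \ref{idempotents} proves the filling lemma and recalls how to construct reflections.

Section \ref{smith} applies the lemma to two idempotents on a pushout, and obtains $I^n$.

Section \ref{folded} applies it to $n+1$ idempotents on a sum, obtains $J^n$, and compares the two reflections.

\section{Split cubes and total kernel relations}\label{idempotents}

In this section $\EE$ is a regular Mal'tsev category. Neither sums nor a null object are required.

\subsection{Elements and direct images}\label{conventions}--\vspace{1ex}

An \emph{element} of $X$ is a morphism $U\to X$, and all elements in one formula have the same domain $U$. A statement holds \emph{locally} if it holds after precomposing the given elements with some regular epimorphism $U'\onto U$. Since regular epimorphisms compose, finitely many local choices can be made in succession. An element lies in the image of $f$ if and only if it is locally of the form $fx$.

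We write $R[f]$ for the kernel relation of $f:X\to Y$, and $\Delta_X$, $\nabla_X$ for the least and the greatest equivalence relation on $X$. The \emph{direct image} $f(R)$ of a relation $R$ on $X$ is its image under $f\times f$. It is monotone in $R$ and satisfies $(gf)(R)=g(f(R))$. Moreover, $f(R)\subset\Delta_Y$ if and only if $R\subset R[f]$. For a regular epimorphism $f$ we have $f(\Delta_X)=\Delta_Y$ and $f(\nabla_X)=\nabla_Y$. In that case the direct image of an equivalence relation is reflexive, and hence an equivalence relation.

The composite of two equivalence relations $R,S$ is reflexive, hence symmetric. This gives the usual \emph{permutability}:
\begin{equation}\label{permute}\text{if }x\mathrel{R}y\mathrel{S}z,\text{ then locally there is }y'\text{ such that }x\mathrel{S}y'\mathrel{R}z.\end{equation}

Finally, a subobject of a colimit which contains all coprojections is the whole colimit, because its inclusion has a section. In particular, a morphism between colimits which is induced by regular epimorphisms is a regular epimorphism.

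\subsection{The filling lemma}

\begin{dfn}For $m\geq 1$, a \emph{split $m$-cube} is an object $A$ with pairwise commuting idempotent endomorphisms $e_1,\dots,e_m$. A morphism $q:A\to B$ between split $m$-cubes is \emph{equivariant} if $qe_i=e_iq$ for all $i$.

A \emph{boundary} in $A$ is a family of elements $(a_1,\dots,a_m)$ such that
$$e_ia_i=a_i\quad\text{and}\quad e_ia_j=e_ja_i\quad\text{for all }i,j.$$
These equations define a subobject $P(A)$ of $A^m$, through which $(e_1,\dots,e_m)$ factors as a map $\theta_A:A\to P(A)$. The \emph{total kernel relation} of $A$ is
$$T(A)=R[\theta_A]=R[e_1]\cap\cdots\cap R[e_m].$$\end{dfn}

\begin{lma}[Filling lemma]\label{filling}Let $q:A\to B$ be equivariant, let $(a_1,\dots,a_m)$ be a boundary in $A$, and let $y$ be an element of $A$ with $e_iqy=qa_i$ for all $i$. Then locally there is an element $z$ of $A$ such that $qz=qy$ and $e_iz=a_i$ for all $i$.\end{lma}

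\begin{proof}We start with $z=y$ and correct one index at a time. Suppose that $qz=qy$ and that $e_jz=a_j$ for $j<k$. Then
$$qe_kz=e_kqy=qa_k\quad\text{and}\quad e_je_kz=e_ka_j=e_ja_k\quad(j<k).$$
Thus $u=(q,e_1,\dots,e_{k-1}):A\to B\times A^{k-1}$ identifies $e_kz$ with $a_k$, while $e_k$ identifies $z$ with $e_kz$. By (\ref{permute}) we can locally complete the square
$$\xymatrix@C=40pt@R=22pt{z\ar@{-}[r]^-{R[e_k]}\ar@{.}[d]_{R[u]}&e_kz\ar@{-}[d]^{R[u]}\\ z'\ar@{.}[r]_-{R[e_k]}&a_k}$$
Its left side gives $qz'=qy$ and $e_jz'=a_j$ for $j<k$. Its lower side gives $e_kz'=e_ka_k=a_k$. Replace $z$ by $z'$ and pass to $k+1$.\end{proof}

For groups, the correction is just $z'=z\cdot(e_kz)^{-1}\cdot a_k$.

\begin{prp}\label{total}Let $A$ be a split $m$-cube.
\begin{itemize}
\item[(a)]The map $\theta_A$ is a regular epimorphism. Hence a morphism $\phi:A\to X$ factors through $\theta_A$ if and only if $\phi(T(A))\subset\Delta_X$.
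\item[(b)]Every equivariant $q:A\to B$ satisfies $q(T(A))\subset T(B)$, with equality if $q$ is a regular epimorphism.
\end{itemize}\end{prp}

\begin{proof}For (a), apply Lemma \ref{filling} with $B$ terminal and $y=a_1$. It shows that every boundary is locally of the form $\theta_Az$. Thus $\theta_A$ is the coequaliser of $T(A)$.

The inclusion in (b) follows from equivariance. If $q$ is a regular epimorphism, an element of $T(B)$ is locally of the form $(qx,qy)$, and then $e_iqy=qe_ix$ for all $i$. Lemma \ref{filling}, applied to the boundary $\theta_Ax$, locally yields $z$ with $(x,z)\in T(A)$ and $(qx,qz)=(qx,qy)$.\end{proof}

\subsection{Verbal relations and Birkhoff subcategories}--\vspace{1ex}

A full subcategory is \emph{Birkhoff} if it is closed under subobjects, products and regular quotients. The following standard construction imitates verbal subgroups.

\begin{dfn}A \emph{verbal relation} $V$ assigns to each object $X$ an equivalence relation $V(X)$ on $X$, in such a way that $f(V(X))\subset V(Y)$ for every $f:X\to Y$, with equality if $f$ is a regular epimorphism.\end{dfn}

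\begin{lma}\label{verbal}Let $V$ be a verbal relation, and assume that equivalence relations have coequalisers in $\EE$. The objects $X$ with $V(X)=\Delta_X$ form a reflective Birkhoff subcategory, and the unit at $X$ is the coequaliser $q:X\onto X/V(X)$.\end{lma}

\begin{proof}We have $V(X/V(X))=q(V(X))=\Delta$. Any $f:X\to Y$ with $V(Y)=\Delta_Y$ satisfies $V(X)\subset R[f]$, and so factors uniquely through $q$. This gives the reflection. If $X$ admits a jointly monomorphic family of such maps $f$, the same inclusions force $V(X)=\Delta_X$. This gives closure under subobjects and products. Closure under quotients holds because $f(\Delta_X)=\Delta_Y$ for a regular epimorphism $f:X\onto Y$.\end{proof}

\section{Smith commutators and nilpotent objects}\label{smith}

From now on $\EE$ is a $\sigma$-pointed exact Mal'tsev category. The results of this section are known. We derive them from the case $m=2$ of Proposition \ref{total}, so that no commutator theory has to be assumed.

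Note that $\EE$ has coequalisers, and hence pushouts. Indeed, for $u,v:W\to Z$ the image of $(\langle u,1\rangle,\langle v,1\rangle):W+Z\to Z\times Z$ is a reflexive relation, and its quotient is a coequaliser of $u$ and $v$.

\subsection{The split square of two equivalence relations}--\vspace{1ex}

Let $R,S$ be equivalence relations on $X$, and let $R\times_XS$ be the object of triples $(x,y,z)$ with $x\mathrel{R}y\mathrel{S}z$. One says that $R$ and $S$ \emph{centralise each other} if they have a \emph{connector} \cite{BG}, that is, a morphism $p:R\times_XS\to X$ with $p(x,y,y)=x$ and $p(y,y,z)=z$.

Let $A=R+_XS$ be the pushout of the two diagonals, with coprojections $\iota_R,\iota_S$, and put $dy=\iota_R(y,y)=\iota_S(y,y)$. Define three morphisms out of $A$ by their values on the coprojections:
$$\begin{array}{c|ccc}
&\rho_R:A\to R&\rho_S:A\to S&\phi:A\to X\\\hline
\iota_R(x,y)&(x,y)&(y,y)&x\\
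\iota_S(y,z)&(y,y)&(y,z)&z
\end{array}$$
They are retractions of $\iota_R$, $\iota_S$ and $d$ respectively. The idempotents $e_1=\iota_R\rho_R$ and $e_2=\iota_S\rho_S$ commute, because both composites send $\iota_R(x,y)$ and $\iota_S(y,z)$ to $dy$. So $A$ is a split $2$-cube, and we obtain an equivalence relation on $X$ by setting
$$[R,S]=\phi(T(A)).$$

\begin{prp}[cf. \cite{Pe,BG,Bo}]\label{commutator}Let $R,S$ be equivalence relations on $X$.
\begin{itemize}
\item[(a)]They centralise each other if and only if $[R,S]=\Delta_X$.
\item[(b)]One has $[R,S]\subset R\cap S$.
\item[(c)]Let $f:X\to X'$ be a morphism and let $R'\supset f(R)$, $S'\supset f(S)$ be equivalence relations on $X'$. Then $f([R,S])\subset[R',S']$. In particular, the bracket is monotone in both variables.
\item[(d)]If $f$ is a regular epimorphism, then $f([R,S])=[f(R),f(S)]$.
\end{itemize}\end{prp}

\begin{proof}For (a), a boundary in $A$ is a pair $(\iota_R(x,y),\iota_S(y',z))$ with $dy=dy'$, that is, with $y=y'$. Thus $P(A)\cong R\times_XS$, and under this identification
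$$\theta_A\iota_R(x,y)=(x,y,y),\qquad\theta_A\iota_S(y,z)=(y,y,z).$$
A connector is therefore a morphism $p$ with $p\theta_A=\phi$, and Proposition \ref{total}a applies.

For (b), the conditions $\phi a\mathrel{R}\phi e_2a$ and $\phi e_1a\mathrel{S}\phi a$ define a subobject of $A$. By the table it contains both coprojections, so the conditions hold for all $a$. For $(a,b)\in T(A)$ we get $\phi a\mathrel{R}\phi e_2a=\phi e_2b\mathrel{R}\phi b$, and likewise $\phi a\mathrel{S}\phi b$ using $e_1$.

For (c), $f$ induces an equivariant map $q:A\to A'=R'+_{X'}S'$ with $\phi'q=f\phi$. Proposition \ref{total}b gives
$$f([R,S])=\phi'(q(T(A)))\subset\phi'(T(A'))=[R',S'].$$

For (d), take $R'=f(R)$ and $S'=f(S)$. Then $q$ is induced by regular epimorphisms and so is one itself. Hence the inclusion above is an equality.\end{proof}

By (a) and (d), the images of $R$ and $S$ under a regular epimorphism $f$ centralise each other exactly when $[R,S]\subset R[f]$. So $[R,S]$ is the usual \emph{Smith commutator}.

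\subsection{The reflection into $n$-nilpotent objects}--\vspace{1ex}

A regular epimorphism $f:X\onto Y$ is a \emph{central extension} if $R[f]$ and $\nabla_X$ centralise each other. The $0$-nilpotent objects are the null objects, and $X$ is \emph{$n$-nilpotent} if there is a central extension $X\onto Y$ with $(n-1)$-nilpotent $Y$. Such objects span the full subcategory $\Nil^n(\EE)$. We put
$$\Gamma_1(X)=\nabla_X,\qquad\Gamma_{m+1}(X)=[\Gamma_m(X),\nabla_X].$$

\begin{prp}[cf. \cite{BeB}, 2.12 and 2.14]\label{nil}An object $X$ is $n$-nilpotent if and only if $\Gamma_{n+1}(X)=\Delta_X$. The subcategory $\Nil^n(\EE)$ is reflective and Birkhoff, with unit $\eta_X:X\onto I^n(X)=X/\Gamma_{n+1}(X)$.\end{prp}

\begin{proof}Each $\Gamma_m$ is verbal by Proposition \ref{commutator}c--d and induction. By Lemma \ref{verbal} it is enough to prove the first assertion. For $n=0$ it says that the split epimorphism $X\to\star$ is invertible exactly when it is a monomorphism. Assume it for $n-1$.

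If $f:X\onto Y$ is a central extension with $\Gamma_n(Y)=\Delta_Y$, then $\Gamma_n(X)\subset R[f]$, whence $\Gamma_{n+1}(X)\subset[R[f],\nabla_X]=\Delta_X$. Conversely, let $\Gamma_{n+1}(X)=\Delta_X$. By exactness $X\onto Y=X/\Gamma_n(X)$ has kernel relation $\Gamma_n(X)$. It is thus a central extension, and $\Gamma_n(Y)=\Delta_Y$.\end{proof}

\section{Folded objects and functors of bounded degree}\label{folded}

We now apply Proposition \ref{total} to sums. After restating degree and foldedness in terms of total kernel relations, we construct $J^n$ and compare it with $I^n$.

\subsection{The split cube of a sum}--\vspace{1ex}

Let $\DD$ be $\sigma$-pointed and let $F:\DD\to\EE$ be \emph{based}, i.e. $F(\star)\cong\star$. Consider a sum $\Sigma=X_1+\cdots+X_m$ in $\DD$. For $I\subset\{1,\dots,m\}$ let $\Sigma_I$ be the sum of the $X_i$ with $i\notin I$. For $I\subset J$ the \emph{contraction} $\Sigma_I\to\Sigma_J$ is null on the summands indexed by $J\setminus I$ and the identity on the others. The contractions induce a comparison map
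$$\theta^F_{X_1,\dots,X_m}:F(\Sigma)\longrightarrow\varprojlim_{I\neq\emptyset}F(\Sigma_I).$$
The superscript is omitted for the identity functor. We write $mX$ for the sum of $m$ copies of $X$, and $\delta_m:mX\to X$ for the folding map.

\begin{dfn}[\cite{BeB}, 5.1 and 6.3]A based functor $F$ is \emph{of degree $\leq n$} if all maps $\theta^F_{X_1,\dots,X_{n+1}}$ are invertible. An object $X$ of $\,\EE$ is \emph{$n$-folded} if $\delta_{n+1}$ factors through $\theta_{X,\dots,X}$. Such objects span the full subcategory $\Fld^n(\EE)$.\end{dfn}

Let $e_i:\Sigma\to\Sigma$ be null on $X_i$ and the identity on the other summands. These idempotents commute. Their images under $F$, again written $e_i$, make $F(\Sigma)$ a split $m$-cube.

\begin{lma}\label{dictionary}The map $\theta^F_{X_1,\dots,X_m}$ agrees with $\theta_{F(\Sigma)}$ up to an isomorphism of codomains. In particular, $F$ is of degree $\leq n$ if and only if $\,T(F(X_1+\cdots+X_{n+1}))=\Delta$ for all $X_1,\dots,X_{n+1}$.\end{lma}

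\begin{proof}The retract $\Sigma_I$ of $\Sigma$ splits $e_I=\prod_{i\in I}e_i$. Hence $F(\Sigma_I)$ is the subobject of $F(\Sigma)$ fixed by $e_I$, and $F(\Sigma_I)\to F(\Sigma_J)$ is the restriction of $e_J$. An element of the limit is thus a family $(a_I)_{I\neq\emptyset}$ in $F(\Sigma)$ with $e_Ja_I=a_J$ whenever $I\subseteq J$, and the comparison map sends $a$ to $(e_Ia)_I$.

Such a family is determined by the elements $a_i=a_{\{i\}}$. They form a boundary, since $e_ja_i=a_{\{i,j\}}=e_ia_j$. Conversely, a boundary extends to such a family by $a_I=e_Ia_i$ for any $i\in I$. The choice of $i$ does not matter, because $e_Ia_i=e_Ie_ja_i=e_Ie_ia_j=e_Ia_j$ for $i,j\in I$.

The last assertion follows from Proposition \ref{total}a, as a regular epimorphism is invertible exactly when its kernel relation is $\Delta$.\end{proof}

\subsection{The reflection into $n$-folded objects}\label{reflection}--\vspace{1ex}

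The \emph{$m$-ary Higgins commutator relation} of \cite{BeB} is the equivalence relation
$$H_m(X)=\delta_m(T(mX)).$$

\begin{prp}\label{higgins}The Higgins commutator relations have the following properties.
\begin{itemize}
\item[(a)]An object $X$ is $n$-folded if and only if $H_{n+1}(X)=\Delta_X$.
\item[(b)]Every $g:Y_1+\cdots+Y_m\to Z$ satisfies $g(T(Y_1+\cdots+Y_m))\subset H_m(Z)$, with equality if its components $g_i:Y_i\to Z$ are regular epimorphisms.
\item[(c)]Each $H_m$ is a verbal relation.
\end{itemize}\end{prp}

\begin{proof}Lemma \ref{dictionary} and Proposition \ref{total}a give (a). For (b), write $g=\delta_m(g_1+\cdots+g_m)$ and apply Proposition \ref{total}b to the equivariant map $g_1+\cdots+g_m$. For (c), apply (b) to $g=f\delta_m$, all of whose components are $f$.\end{proof}

A based functor preserves null morphisms. Therefore the canonical map
$$c:F(X_1)+\cdots+F(X_{n+1})\longrightarrow F(X_1+\cdots+X_{n+1})$$
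is equivariant, as one checks on each summand.

\begin{prp}[cf. \cite{BeB}, 6.5]\label{degree}Let $F:\DD\to\EE$ be a based functor.
\begin{itemize}
\item[(a)]If $F$ is of degree $\leq n$, then its values are $n$-folded.
\item[(b)]The converse holds if all the maps $c$ are regular epimorphisms, for instance if $F$ preserves binary sums.
\end{itemize}\end{prp}

\begin{proof}Denote the domain and codomain of $c$ by $A$ and $B$. We use Lemma \ref{dictionary} and Propositions \ref{total}b and \ref{higgins}.

For (a), take all $X_i$ equal to $X$. Then $c(T(A))\subset T(B)=\Delta_B$. The folding map of $F(X)$ is $F(\delta_{n+1})c$, so $H_{n+1}(F(X))=\Delta$.

For (b), we have $T(B)=c(T(A))\subset H_{n+1}(B)=\Delta_B$.\end{proof}

An endofunctor $J$ of $\EE$ with a natural transformation $\epsilon:1_\EE\to J$ is the \emph{universal endofunctor of degree $\leq n$} if $J$ has degree $\leq n$, and every natural transformation from $1_\EE$ to an endofunctor of degree $\leq n$ factors uniquely through $\epsilon$. The inclusion of a reflective subcategory preserves and reflects limits, so a reflection may be regarded as an endofunctor without changing its degree.

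\begin{thm}[cf. \cite{BeB}, 6.8]\label{universal}The subcategory $\Fld^n(\EE)$ is reflective and Birkhoff, with unit $\epsilon_X:X\onto J^n(X)=X/H_{n+1}(X)$. This unit makes $J^n$ the universal endofunctor of degree $\leq n$.\end{thm}

\begin{proof}The first assertion follows from Proposition \ref{higgins} and Lemma \ref{verbal}. The functor $J^n$ is based and has $n$-folded values. Its maps $c$ are regular epimorphisms, because
$$c\,(\epsilon_{X_1}+\cdots+\epsilon_{X_{n+1}})=\epsilon_{X_1+\cdots+X_{n+1}}.$$
Hence $J^n$ is of degree $\leq n$ by Proposition \ref{degree}b.

Let $\alpha:1_\EE\to F$ be natural, with $F$ of degree $\leq n$. By Proposition \ref{degree}a each $F(X)$ is $n$-folded, so $\alpha_X$ factors uniquely through $\epsilon_X$. These factorisations are natural in $X$ since $\epsilon_X$ is an epimorphism.\end{proof}

\begin{rmk}So far this section has used neither exactness nor Section \ref{smith}. Theorem \ref{universal} thus holds in every $\sigma$-pointed \emph{regular} Mal'tsev category with coequalisers of equivalence relations, for instance in topological groups.\end{rmk}

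\subsection{Comparison of the two reflections}--\vspace{1ex}

The next proposition takes the place of the Beck-Chevalley argument of \cite{BeB}. The estimate $[R,S]\subset R\cap S$ is too weak if applied in $X$ itself. We apply it in a sum of copies of $X$, and fold afterwards.

\begin{prp}\label{nested}For all $k,l\geq 1$ one has $[H_k(X),H_l(X)]\subset H_{k+l}(X)$.\end{prp}

\begin{proof}Put $\delta=\delta_{k+l}$, and consider on $(k+l)X$ the equivalence relations
$$R=R[e_1]\cap\cdots\cap R[e_k],\qquad S=R[e_{k+1}]\cap\cdots\cap R[e_{k+l}].$$
The inclusion $\iota:kX\to(k+l)X$ of the first $k$ summands commutes with $e_1,\dots,e_k$, so $\iota(T(kX))\subset R$. Since $\delta\iota=\delta_k$, this gives $H_k(X)\subset\delta(R)$. In the same way the last $l$ summands give $H_l(X)\subset\delta(S)$. Parts (c), (d) and (b) of Proposition \ref{commutator}, in this order, now yield
\[[H_k(X),H_l(X)]\subset[\delta(R),\delta(S)]=\delta([R,S])\subset\delta(R\cap S)=H_{k+l}(X).\qedhere\]\end{proof}

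\begin{cor}[cf. \cite{BeB}, 6.12 and 6.13]\label{inclusion}One has $\Gamma_m(X)\subset H_m(X)$ for all $m\geq 1$. Hence $\Fld^n(\EE)\subset\Nil^n(\EE)$.\end{cor}

\begin{proof}For $m=1$ the only idempotent is null, so $H_1(X)=\nabla_X=\Gamma_1(X)$. Inductively, $\Gamma_{m+1}(X)\subset[H_m(X),H_1(X)]\subset H_{m+1}(X)$. The second assertion follows by Propositions \ref{nil} and \ref{higgins}a.\end{proof}

\begin{thm}[Berger-Bourn]\label{main}Let $\EE$ be a $\sigma$-pointed exact Mal'tsev category. For each $n\geq 0$, any one of the following statements implies the others:
\begin{itemize}
\item[(a)]the reflection $I^n$, with its unit, is the universal endofunctor of degree $\leq n$;
\item[(b)]the reflection $I^n$ is of degree $\leq n$;
\item[(c)]all $n$-nilpotent objects are $n$-folded;
\item[(d)]$\Gamma_{n+1}(X)=H_{n+1}(X)$ for every object $X$.
\end{itemize}\end{thm}

\begin{proof}Statement (b) is part of (a). It implies (c) by Proposition \ref{degree}a, since an $n$-nilpotent object $X$ is isomorphic to $I^n(X)$.

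Under (c) we have $\eta_X(H_{n+1}(X))=H_{n+1}(I^n(X))=\Delta$, and so $H_{n+1}(X)\subset R[\eta_X]=\Gamma_{n+1}(X)$. Together with Corollary \ref{inclusion} this gives (d).

Under (d) the quotients $\eta_X$ and $\epsilon_X$ agree, so (a) is Theorem \ref{universal}.\end{proof}

\subsection{The semi-abelian case}--\vspace{1ex}

A \emph{semi-abelian} category is a $\sigma$-pointed exact protomodular category. Such a category is Mal'tsev, and each of its regular epimorphisms is the cokernel of its kernel \cite[Section 3.1]{BB}. The \emph{Higgins commutator} $[X,\dots,X]$ of length $n+1$ is the image under $\delta_{n+1}$ of the kernel of $\theta_{X,\dots,X}$. By Lemma \ref{dictionary} this kernel is the intersection of the kernels of the $n+1$ contractions, as in \cite{HV}.

\begin{prp}[cf. \cite{BeB}, 6.4]\label{semiabelian}If $\,\EE$ is semi-abelian, its $n$-folded objects are those whose Higgins commutator of length $n+1$ is null.\end{prp}

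\begin{proof}By Lemma \ref{dictionary} and Proposition \ref{total}a, $\theta_{X,\dots,X}$ is a regular epimorphism, and hence the cokernel of its kernel. So $\delta_{n+1}$ factors through it if and only if $\delta_{n+1}$ vanishes on this kernel.\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}E. Aichinger and N. Mudrinski -- \emph{Some applications of higher commutators in Mal'cev algebras}, Algebra Universalis \textbf{63} (2010), 367--403.

\bibitem{BeB}C. Berger and D. Bourn -- \emph{Central reflections and nilpotency in exact Mal'tsev categories}, J. Homotopy Relat. Struct. \textbf{12} (2017), 765--835, arXiv:1511.00824.

\bibitem{BB}F. Borceux and D. Bourn -- \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Math. Appl. \textbf{566}, Kluwer, 2004.

\bibitem{Bo}D. Bourn -- \emph{Commutator theory in regular Mal'cev categories}, Fields Inst. Commun. \textbf{43} (2004), 61--75.

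\bibitem{BG}D. Bourn and M. Gran -- \emph{Centrality and connectors in Maltsev categories}, Algebra Universalis \textbf{48} (2002), 309--331.

\bibitem{CKP}A. Carboni, G. M. Kelly and M. C. Pedicchio -- \emph{Some remarks on Maltsev and Goursat categories}, Appl. Categ. Struct. \textbf{1} (1993), 385--421.

\bibitem{CLP}A. Carboni, J. Lambek and M. C. Pedicchio -- \emph{Diagram chasing in Mal'cev categories}, J. Pure Appl. Algebra \textbf{69} (1991), 271--284.

\bibitem{EGV}T. Everaert, J. Goedecke and T. Van der Linden -- \emph{Resolutions, higher extensions and the relative Mal'tsev axiom}, J. Algebra \textbf{371} (2012), 132--155.

\bibitem{FM}R. Freese and R. McKenzie -- \emph{Commutator theory for congruence modular varieties}, London Math. Soc. Lect. Note Series \textbf{125}, Cambridge Univ. Press, 1987.

\bibitem{GHV}L. Geenis, M. Hartl and T. Van der Linden -- \emph{Two-step nilpotent varieties as categories of modules over a square ring}, arXiv:2611.09465.

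\bibitem{G}T. G. Goodwillie -- \emph{Calculus III. Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem{GJU}M. Gran, G. Janelidze and A. Ursini -- \emph{Weighted commutators in semi-abelian categories}, J. Algebra \textbf{397} (2014), 643--665.

\bibitem{HV}M. Hartl and T. Van der Linden -- \emph{The ternary commutator obstruction for internal crossed modules}, Adv. Math. \textbf{232} (2013), 571--607.

\bibitem{HVe}M. Hartl and C. Vespa -- \emph{Quadratic functors on pointed categories}, Adv. Math. \textbf{226} (2011), 3927--4010.

\bibitem{MV}N. Martins-Ferreira and T. Van der Linden -- \emph{A decomposition formula for the weighted commutator}, arXiv:1304.1331.

\bibitem{O}J. Opr\v{s}al -- \emph{A relational description of higher commutators in Mal'cev varieties}, Algebra Universalis \textbf{76} (2016), 367--383.

\bibitem{Pe}M. C. Pedicchio -- \emph{A categorical approach to commutator theory}, J. Algebra \textbf{177} (1995), 647--657.

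\bibitem{Sm}J. D. H. Smith -- \emph{Mal'cev varieties}, Lect. Notes Math. \textbf{554}, Springer, 1976.

\end{thebibliography}
\end{document}
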